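\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ob}{\overline{b}}
\newcommand{\ub}{\underline{b}}
\newcommand{\oGamma}{\overline{\Gamma}}
\newcommand{\uGamma}{\underline{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A direct approach to normalized ground states\\ for NLS equations with mass critical nonlinearities}
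\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-\Delta u+\mu u=g(u)$ in $\R^N$, $N\geq2$, at the critical mass, where $g$ behaves like $|s|^{4/N}s$ at zero and at infinity. Cingolani, Gallo, Ikoma and Tanaka proved that the least energy $d$ equals the lower minimax value $\ub$ of the Lagrangian functional, and that $d$ is attained if it is negative and $g(s)-|s|^{4/N}s$ is sublinear. We give a short proof of this theorem, the same in all dimensions, which uses no Palais--Smale type condition, no deformation and no optimal paths. It also covers asymptotically linear perturbations. We then give short proofs of their theorems on examples and on perturbations of $g$.
\end{abstract}

\noindent\textbf{MSC2020:} 35B20, 35B33, 35B38, 35J20, 35Q55.

\noindent\textbf{Key words:} normalized solutions, critical mass, ground states, direct method, Lagrangian functional.

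\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about solutions $(\mu,u)\in\R\times H^1(\R^N)$, $N\geq2$, of
\begin{equation}\label{eq_main}
 \begin{dcases}
 -\Delta u+\mu u=g(u)\quad\text{in }\R^N,\\
 M(u)\coloneqq\frac12\intRN u^2\,dx=m_1 .
 \end{dcases}
\end{equation}
Here $m_1\coloneqq M(\omega_1)$, and $\omega_1$ is the unique positive radial $H^1$-solution of $-\Delta\omega+\omega=\omega^p$ with $p\coloneqq1+\frac4N$. We write
\[
 g(s)=|s|^{p-1}s+h(s),\qquad G(s)\coloneqq\int_0^sg(t)\,dt=G_0(s)+H(s),\qquad G_0(s)\coloneqq\frac{|s|^{p+1}}{p+1}.
\]
Let $E\coloneqq H^1_r(\R^N)$, and let $F$ be the space of radial $u\in L^{p+1}(\R^N)$ with $\nabla u\in L^2(\R^N)$. The assumptions and their labels are those of Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT25}.
\begin{itemize}[leftmargin=4em]
\item[(g0')] $g\in C(\R)$ is odd.
\item[(g1$\alpha$)] $h(s)=o(|s|^p)$ as $s\to0$, and $h(s)/s\to\alpha\in\R$ as $s\to+\infty$.
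\item[(g2)] The only non-negative solution $u\in F$ of $-\Delta u=g(u)$ is $u=0$.
\item[(g3)] $W(s)\coloneqq NG(s)-\frac{N-2}2g(s)s\geq0$ for $s>0$.
\end{itemize}
The energy, the Lagrangian functional and the least energy are
\begin{gather*}
 \calI(u)\coloneqq\frac12\norm{\nabla u}_2^2-\intRN G(u)\,dx,\qquad
 I(\lambda,u)\coloneqq\calI(u)+e^\lambda\big(M(u)-m_1\big),\\
 d\coloneqq\inf_{\calS_0}\calI,\qquad \calS_0\coloneqq\{u\in E\mid M(u)=m_1\}.
\end{gather*}
Critical points of $I$ on $\R\times E$ solve \eqref{eq_main} with $\mu=e^\lambda$. Two minimax values $\ub\leq0\leq\ob$ of $I$ were introduced in \cite{CGIT24}; they are defined in Section~\ref{sec_prelim}.

Our main goal is a direct proof of the ground state theorem of \cite{CGIT25}.

\begin{Theorem}\label{thm_min}
Let {\rm(g0')} and {\rm(g1$\alpha$)} hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $d=\ub\leq\min\{0,-\alpha m_1\}$.
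\item If $d<\min\{0,-\alpha m_1\}$, then $d$ is attained by a positive radial function, which solves \eqref{eq_main} for some $\mu>0$.
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 1.6]{CGIT25}, except that (ii) is proved there for $\alpha=0$ only. The strict inequality in (ii) cannot be dropped, by the non-attainment result \cite[Theorem 1.9]{CGIT25}. That result already has a short proof and we do not revisit it.

The proof of (i) in \cite{CGIT25} attaches to $u\in\calS_0$ the frequency for which the Pohozaev identity holds, and then uses the optimal paths of Jeanjean and Tanaka \cite{JT03}. For $N=2$ these paths require a sign condition, which leads to two auxiliary minimization problems. Part (ii) is deduced from the criticality of $\ub$, which rests on the Palais--Smale--Pohozaev--Cerami condition and the deformation theory of \cite{CGIT24}. A more recent way to produce solutions \cite[Theorem 1.4]{CGT26} uses the compactness of the ground states at fixed frequency and the one-sided derivatives of their level.

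We use two elementary observations instead. For (i), the frequency may vary along a path. We take it very large until the path reaches $\calS_0$, and there we make it very small, which costs nothing because $I$ does not depend on $\lambda$ on $\calS_0$. For (ii), we apply the sharp Gagliardo--Nirenberg inequality to $(|u|-K)_+$ instead of $u$. This shows that an unbounded minimizing sequence carries all its mass where $|u|$ is large, which forces $d\geq-\alpha m_1$. So minimizing sequences are bounded and the direct method applies.

\medskip

The other two existence theorems of \cite{CGIT25} can also be proved briefly. The first concerns the signs of the minimax values.

\begin{Theorem}[{\cite[Theorem 1.5]{CGIT25}}]\label{thm_ex}
Each of the cases
\[
 {\rm(i)}\ \ub<0<\ob,\qquad{\rm(ii)}\ \ub=0<\ob,\qquad{\rm(iii)}\ \ub<0=\ob,\qquad{\rm(iv)}\ \ub=0=\ob
\]
occurs in the class of $g$ satisfying {\rm(g0')}, {\rm(g1$\alpha$)} with $\alpha=0$, and {\rm(g3)}. For every $g$ in this class with {\rm(i)}, problem \eqref{eq_main} has two positive solutions in $(0,\infty)\times E$.
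\end{Theorem}

For the second, let $X$ be the space of even $\Xi\in C^1(\R)$ with $\Xi(0)=0$, $\Xi'(s)=o(|s|^p)$ at $0$ and $\Xi'(s)=o(|s|)$ at infinity, with the norm
\[
 \norm\Xi_X\coloneqq\sup_{0<|s|\leq1}\frac{|\Xi'(s)|}{|s|^p}+\sup_{|s|\geq1}\frac{|\Xi'(s)|}{|s|}.
\]
Let $b(\lambda)$ be the mountain pass value of $I(\lambda,\cdot)$ and $\tilde b\coloneqq\sup_\lambda b(\lambda)$. A subscript indicates the nonlinearity.

\begin{Theorem}\label{thm_pert}
Let $g_1=G_1'$ satisfy {\rm(g0')}, {\rm(g1$\alpha$)} with $\alpha=0$, and {\rm(g2)}. There is $\rho_1=\rho_1(g_1)>0$ such that, for $\Xi\in X$ with $\norm\Xi_X<\rho_1$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $g=g_1+\Xi'$ satisfies {\rm(g2)};
\item if $\tilde b_{G_1}>0$, then $\ob_{G_1+\Xi}>0$ and \eqref{eq_main} has a positive solution at this level.
\end{enumerate}
\end{Theorem}

Part (ii) is \cite[Theorem 1.12]{CGIT25}. Part (i) is obtained in \cite{CGIT25} only for solutions below a fixed energy. Without this restriction we need neither a minimax class nor an upper bound for $\ob$ that is uniform in $\Xi$. We also prove that $\ob>0$ is a critical value, instead of quoting this from \cite{CGIT24}. Thus we take from \cite{CGIT24,CGIT25} only the definitions of the minimax values.

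\begin{Remark}
Several ingredients come from earlier work.
\begin{enumerate}[label={\rm(\roman*)}]
\item The Lagrangian approach, and the mountain pass description of $d$ for mass subcritical problems, are due to Hirata and Tanaka \cite{HT19}; see \cite{DST23} for a related duality. Connectedness results like Lemma~\ref{lem_conn} appear in \cite{HIT10,CGIT24}.
\item Lemma~\ref{lem_trunc} is an elementary form of the mass concentration known for the critical NLS equation, see \cite{MT90}. Restoring the mass by a dilation is standard, see \cite{JL22}.
\item The linking in Lemma~\ref{lem_link} {\rm(i)} and the statement of Proposition~\ref{prop_crit} are from \cite{CGIT24}. The function $W$ is used for compactness in \cite{CGIT25}. Treating a dilation parameter as an extra variable is an idea of Jeanjean \cite{Je97}, see also \cite{HIT10}; we treat the amplitude in the same way.
\end{enumerate}
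\end{Remark}

Section~\ref{sec_prelim} contains the definitions and the classical facts that we use. Theorem~\ref{thm_min} is proved in Section~\ref{sec_min}, independently of what follows. Section~\ref{sec_ex} gives the examples, and Section~\ref{sec_stab} treats the level $\ob$ and Theorem~\ref{thm_pert}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec_prelim}

From now on (g0') and (g1$\alpha$) are assumed. They give constants $A,C>0$ with
\begin{equation}\label{eq_growth}
 |g(s)|\leq C|s|^p,\qquad|h(s)|\leq2A|s|,\qquad|H(s)|\leq As^2\qquad\text{for all }s\in\R.
\end{equation}

\noindent\textbf{I. Functionals.}
We identify $\mu$ with $e^\lambda$ and set $\Psi_\mu\coloneqq\calI+\mu M$, so that $I(\lambda,u)=\Psi_\mu(u)-\mu m_1$. The dilation $u^\theta\coloneqq u(\cdot/\theta)$ depends continuously on $(\theta,u)\in(0,\infty)\times E$, and for $\theta\geq1$
\begin{equation}\label{eq_dil}
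 M(u^\theta)=\theta^NM(u),\qquad
 \calI(u^\theta)=\frac{\theta^{N-2}}2\norm{\nabla u}_2^2-\theta^N\intRN G(u)\,dx\leq\theta^N\calI(u).
\end{equation}
The embedding $E\subset L^{p+1}(\R^N)$ is compact \cite{St77}. By \eqref{eq_growth}, $u\mapsto\intRN G(u)\,dx$ is therefore weakly sequentially continuous on $E$.

Let $u$ be a weak solution of $-\Delta u+\mu u=g(u)$, with $u\in E$ and $\mu\in\R$, or with $u\in F$ and $\mu=0$. Radial test functions suffice in this definition. Then $u\in C^1(\R^N)$, and the Nehari and Pohozaev identities hold (see \cite[Proposition 1]{BL83}):
\begin{equation}\label{eq_NP}
 \norm{\nabla u}_2^2+2\mu M(u)=\intRN g(u)u\,dx,\qquad\norm{\nabla u}_2^2=N\big(\calI(u)+\mu M(u)\big).
\end{equation}
The mass terms are omitted when $\mu=0$. If $u\geq0$ and $u\neq0$, then $u>0$ by \eqref{eq_growth} and the strong maximum principle.

\medskip
\noindent\textbf{II. Constrained minimax values.}
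The definitions in \cite{CGIT24,CGIT25} involve a fixed map $\zeta_0\in C(\R,E)$ such that
\begin{gather}
 \zeta_0(\lambda)\geq0,\qquad M(\zeta_0(\lambda))>m_1,\qquad\Psi_\mu(\zeta_0(\lambda))\leq-2Am_1-1,\label{eq_z1}\\
 \max_{0\leq t\leq1}I(\lambda,t\zeta_0(\lambda))\to
 \begin{cases}0&\text{as }\lambda\to-\infty,\\-\alpha m_1&\text{as }\lambda\to+\infty.\end{cases}\label{eq_z2}
\end{gather}
By construction, $\zeta_0(\lambda)$ is a positive multiple of $\omega_\mu\coloneqq\mu^{N/4}\omega_1(\mu^{1/2}\cdot)$ for large $|\lambda|$. We use this last fact only in Proposition~\ref{prop_sign} (ii). Elsewhere any map with \eqref{eq_z1}--\eqref{eq_z2} is allowed.

Let $\uGamma$ be the set of $\gamma\in C([0,1],\R\times E)$ such that
\[
 \gamma(0)\in\R\times\{0\},\qquad I(\gamma(0))<-2Am_1-1,\qquad\gamma(1)\in\{(\lambda,\zeta_0(\lambda))\mid\lambda\in\R\}.
\]
Let $\oGamma$ be the set of $\gamma\in C([0,1]\times\R,\R\times E)$ which, for some $L=L_\gamma>2$, coincide with $\gamma_0(t,\lambda)\coloneqq(\lambda,t\zeta_0(\lambda))$ on
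\[
 \calC(L)\coloneqq\big\{(t,\lambda)\in[0,1]\times\R\ \big|\ |\lambda|\geq L\ \text{ or }\ \min\{t,1-t\}\leq1/L\big\}.
\]
Then
\[
 \ub\coloneqq\inf_{\gamma\in\uGamma}\max I\circ\gamma,\qquad\ob\coloneqq\inf_{\gamma\in\oGamma}\sup I\circ\gamma .
\]
By \eqref{eq_z2}, $0\leq\ob<\infty$.

\medskip
\noindent\textbf{III. Unconstrained minimax values.}
We have $b(\lambda)=a(\mu)-\mu m_1$, where
\[
 a(\mu)\coloneqq\inf\big\{\max\Psi_\mu\circ\sigma\ \big|\ \sigma\in C([0,1],E),\ \sigma(0)=0,\ \Psi_\mu(\sigma(1))<0\big\}.
\]

\noindent\textbf{IV. Power case.}
The sharp Gagliardo--Nirenberg inequality \cite{We83} reads
\begin{equation}\label{eq_GN}
 \frac1{p+1}\norm u_{p+1}^{p+1}\leq\Big(\frac{M(u)}{m_1}\Big)^{2/N}\,\frac12\norm{\nabla u}_2^2\qquad\text{for }u\in H^1(\R^N).
\end{equation}
In particular,
\begin{equation}\label{eq_lower}
 \calI(u)\geq-\intRN H(u)\,dx\geq-2Am_1\qquad\text{for }u\in\calS_0.
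\end{equation}
The remaining facts are needed only in Section~\ref{sec_ex}. Let $\Psi_{0\mu}$ be $\Psi_\mu$ for $G=G_0$. By scaling and \eqref{eq_NP},
\begin{equation}\label{eq_omega}
 \omega_\mu\in\calS_0,\qquad\calI(\omega_\mu)=-\intRN H(\omega_\mu)\,dx,\qquad\max_{t\geq0}\Psi_{0\mu}(t\omega_\mu)=\Psi_{0\mu}(\omega_\mu)=\mu m_1.
\end{equation}
Moreover
\begin{equation}\label{eq_Sob}
 \norm{\nabla u}_2^2+\mu\norm u_2^2\geq\norm{\omega_\mu}_{p+1}^{p-1}\norm u_{p+1}^2\qquad\text{for }u\in E,
\end{equation}
with equality only for multiples of $\omega_\mu$. Indeed, the best constant is attained by compactness, and an optimizer is a multiple of a positive solution, which is unique \cite{Kw89}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$L^2$-minimization problem: proof of Theorem \ref{thm_min}}\label{sec_min}

\subsection{The values $\ub$ and $d$}

We first show that negative sublevel sets of the energy are connected.

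\begin{Lemma}\label{lem_conn}
For $c<0$, the set $\{u\in E\mid\calI(u)<c\}$ is path-connected.
\end{Lemma}

\begin{proof}
This set lies in the open set $\Omega\coloneqq\{u\in E\mid\intRN G(u)\,dx>0\}$. By \eqref{eq_dil}, it is invariant under dilations with $\theta\geq1$, and a large dilation moves any given path in $\Omega$ into it. So it suffices to show that $\Omega$ is path-connected.

Fix a radial $w\in C_0^\infty(\R^N\setminus\{0\})$, $w\neq0$, so small that $G(s)>0$ for $0<|s|\leq\norm w_\infty$. Since $\Omega$ is open, each of its points is joined in $\Omega$ to some $u$ with compact support. For large $\theta$ the supports of $u$ and $w^\theta$ are disjoint, so
\[
 \intRN G(su+tw^\theta)\,dx=\intRN G(su)\,dx+\theta^N\intRN G(tw)\,dx\qquad\text{for }s,t\in[0,1].
\]
This is positive when $s=1$, and also when $t=1$ if $\theta$ is large. Thus $u$ is joined in $\Omega$ to $u+w^\theta$, then to $w^\theta$, and by dilation to $w$.
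\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_min} (i)]
By \eqref{eq_z1}, every path in $\uGamma$ meets $\R\times\calS_0$, where $I=\calI$. Hence $d\leq\ub$. For $\lambda\in\R$ and large $\Lambda$, the polygonal path through $(\Lambda,0)$, $(\lambda,0)$, $(\lambda,\zeta_0(\lambda))$ gives $\ub\leq\max_{t\in[0,1]}I(\lambda,t\zeta_0(\lambda))$. So $\ub\leq\min\{0,-\alpha m_1\}$ by \eqref{eq_z2}.

It remains to show $\ub<c$ whenever $d<c<0$. Take $u\in\calS_0$ with $\calI(u)<c$, and put $z\coloneqq\zeta_0(0)$. By \eqref{eq_z1} and \eqref{eq_lower}, $\calI(z)\leq\Psi_1(z)<d<c$. Lemma~\ref{lem_conn} gives a path $\sigma$ from $u$ to $z$ with $\max\calI\circ\sigma<c$. Consider the path
\[
 (\Lambda,0)\longrightarrow(\Lambda,u)\longrightarrow(-\Lambda,u)\overset{\sigma}{\longrightarrow}(-\Lambda,z)\longrightarrow(0,z),
\]
whose unmarked pieces are segments. It belongs to $\uGamma$ for large $\Lambda$. On the four pieces we have, in order,
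\begin{align*}
 I(\Lambda,tu)&=\calI(tu)-e^\Lambda m_1(1-t^2),& I(\lambda,u)&=\calI(u)<c,\\
 I(-\Lambda,\sigma(t))&\leq\calI(\sigma(t))+e^{-\Lambda}M(\sigma(t)),& I(\lambda,z)&\leq\Psi_1(z)<c\quad(\lambda\leq0).
\end{align*}
Choose $t_0<1$ with $\calI(tu)<c$ on $[t_0,1]$. The first quantity is below $c$ on $[t_0,1]$ for every $\Lambda$, and on $[0,t_0]$ for large $\Lambda$. The third is below $c$ for large $\Lambda$, since $M\circ\sigma$ is bounded. Thus $\ub<c$.
\end{proof}

\subsection{Existence of a minimizer}

The next lemma describes how coercivity can fail at the critical mass.

\begin{Lemma}\label{lem_trunc}
Let $(u_j)\subset E$ satisfy $M(u_j)\to m_1$, $\sup_j\calI(u_j)<\infty$ and $\norm{\nabla u_j}_2\to\infty$. Let $f\in C(\R)$ satisfy $|f(s)|\leq Cs^2$, and $f(s)/s^2\to\beta$ as $|s|\to\infty$. Then $\intRN f(u_j)\,dx\to2\beta m_1$.
\end{Lemma}

\begin{proof}
By \eqref{eq_growth},
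\begin{equation}\label{eq_tr}
 \frac12\norm{\nabla u_j}_2^2\leq\frac1{p+1}\norm{u_j}_{p+1}^{p+1}+C,
\end{equation}
so $\norm{u_j}_{p+1}\to\infty$. Fix $K>0$ and write $|u_j|=v_j+w_j$ with $v_j\coloneqq\min\{|u_j|,K\}$. Since $\norm{v_j}_{p+1}^{p+1}\leq K^{p-1}\norm{u_j}_2^2$ is bounded, $\norm{w_j}_{p+1}/\norm{u_j}_{p+1}\to1$. Apply \eqref{eq_GN} to $w_j$, and use $|\nabla w_j|\leq|\nabla u_j|$ and \eqref{eq_tr}:
\[
 \norm{w_j}_{p+1}^{p+1}\leq\Big(\frac{M(w_j)}{m_1}\Big)^{2/N}\big(\norm{u_j}_{p+1}^{p+1}+C\big).
\]
Hence $\liminf M(w_j)\geq m_1$. As $M(v_j)+M(w_j)\leq M(u_j)$, we get $M(v_j)\to0$ for every $K$.

Given $\eps>0$, there is $K$ with $|f(s)-\beta s^2|\leq\eps s^2+C\min\{|s|,K\}^2$ for all $s$. Therefore $\limsup|\intRN f(u_j)\,dx-2\beta m_1|\leq2\eps m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_min} (ii)]
Let $(u_j)\subset\calS_0$ be a minimizing sequence. Since $G$ is even, we may take $u_j\geq0$. If $\norm{\nabla u_j}_2\to\infty$ along a subsequence, then \eqref{eq_lower} and Lemma~\ref{lem_trunc}, with $f=H$ and $\beta=\alpha/2$, give $d\geq-\alpha m_1$. This is excluded, so we may assume $u_j\rightharpoonup u\geq0$ in $E$.

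By weak lower semicontinuity, $\calI(u)\leq d<0$ and $M(u)\leq m_1$. In particular $u\neq0$. For $\theta\coloneqq(m_1/M(u))^{1/N}\geq1$, \eqref{eq_dil} gives $u^\theta\in\calS_0$ and
\[
 d\leq\calI(u^\theta)\leq\theta^N\calI(u)\leq\theta^Nd.
\]
Since $d<0$, we have $\theta=1$ and $u$ is a minimizer. It solves \eqref{eq_main} with a Lagrange multiplier $\mu$, and so it is positive. Finally \eqref{eq_NP} gives $N\mu m_1=\norm{\nabla u}_2^2-Nd>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of $g$: proof of Theorem \ref{thm_ex}}\label{sec_ex}

In the rest of the paper $\alpha=0$. For $\Xi\in X$, the function $g+\Xi'$ again satisfies (g0') and (g1$\alpha$) with $\alpha=0$, and
\begin{equation}\label{eq_Xi}
 |\Xi'(s)|\leq\norm\Xi_X\min\{|s|,|s|^p\}.
\end{equation}

\subsection{The sign of $\ob$}

We bound $\ob$ from below by $\tilde b$, which behaves well under perturbations.

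\begin{Lemma}\label{lem_link}
{\rm(i)} If $\tilde b>0$, then $\ob\geq\tilde b$.\quad
{\rm(ii)} $\tilde b_{G+\Xi}\geq\tilde b_G-m_1\norm\Xi_X$ for all $\Xi\in X$.
\end{Lemma}

\begin{proof}
(i) Let $b(\lambda_0)>0$ and $\mu_0=e^{\lambda_0}$. Let $U$ be the component of the open set $\{\Psi_{\mu_0}<a(\mu_0)\}$ that contains $0$. By the definition of $a(\mu_0)$, the point $\zeta_0(\lambda_0)$ lies in another component. So $\Phi\coloneqq\dist(\cdot,U)-\dist(\cdot,E\setminus U)$ satisfies $\Phi(0)<0<\Phi(\zeta_0(\lambda_0))$, and $\Psi_{\mu_0}=a(\mu_0)$ on $\{\Phi=0\}=\partial U$.

Let $\gamma=(\gamma_1,\gamma_2)\in\oGamma$ and $Q\coloneqq[0,1]\times[-L,L]$ with $L>\max\{L_\gamma,|\lambda_0|\}$. Since $\gamma=\gamma_0$ on $\partial Q$, the linear homotopy between $(\Phi\circ\gamma_2,\gamma_1-\lambda_0)$ and $(2t-1,\lambda-\lambda_0)$ has no zero on $\partial Q$. By Brouwer degree the first map has a zero in $Q$. At that point $I\circ\gamma=b(\lambda_0)$.

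(ii) Put $\rho\coloneqq\norm\Xi_X$. By \eqref{eq_Xi}, $\Psi_{\mu+\rho,G+\Xi}\geq\Psi_{\mu,G}$, and hence $a_{G+\Xi}(\mu+\rho)\geq a_G(\mu)$. Subtract $(\mu+\rho)m_1$ and take the supremum over $\mu$.
\end{proof}

\begin{Proposition}\label{prop_sign}
{\rm(i)} If $G\leq G_0$ and $G\not\equiv G_0$, then $\ub=0<\tilde b$.

\noindent{\rm(ii)} If $G\geq G_0$ and $G(s)/s^2$ is non-decreasing on $(0,\infty)$, then $\ob=0$.
\end{Proposition}

\begin{proof}
(i) By \eqref{eq_lower}, $d\geq0$, so $\ub=0$ by Theorem~\ref{thm_min}. Take $\mu$ so large that $\intRN H(\omega_\mu)\,dx<0$, and let $\Sigma\coloneqq\{u\in E\mid\norm u_{p+1}=\norm{\omega_\mu}_{p+1}\}$. By \eqref{eq_Sob}, $\Psi_\mu(u)\geq\Psi_{0\mu}(u)\geq0$ when $\norm u_{p+1}\leq\norm{\omega_\mu}_{p+1}$. Thus every path in the definition of $a(\mu)$ meets $\Sigma$.

On $\Sigma$ we have $\Psi_{0\mu}\geq\mu m_1$, with equality only at $\pm\omega_\mu$. Hence $\Psi_\mu>\mu m_1$ on $\Sigma$. The set $\Sigma$ is weakly sequentially closed and $\Psi_\mu$ is coercive on it, so the infimum is attained. Therefore $a(\mu)\geq\min_\Sigma\Psi_\mu>\mu m_1$.

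(ii) By \eqref{eq_omega}, $I(\lambda,\cdot)\leq0$ on the ray $\{t\omega_\mu\mid t\geq0\}$. Choose $L$ such that $\zeta_0(\lambda)$ lies on this ray for $|\lambda|\geq L$. For $|\lambda|\leq L+1$, let $\sigma(\cdot,\lambda)$ be the polygonal path which at $t=0,\eps,\frac13,\frac12,\frac23,1-\eps,1$ takes the values
\[
 0,\quad\eps\zeta_0(\lambda),\quad\eps\omega_\mu,\quad T\omega_\mu,\quad T\zeta_0(\lambda),\quad(1-\eps)\zeta_0(\lambda),\quad\zeta_0(\lambda).
\]
For small $\eps$ and large $T$, both independent of $\lambda$, we have $I(\lambda,\sigma(t,\lambda))\leq0$:
\begin{itemize}
\item the first two sides are close to $0$, where $I=-\mu m_1$, and the third lies on the ray;
\item the fourth lies in $T$ times a compact set of nonzero functions, and $G\geq G_0$;
\item on the last two, $\Psi_\mu((1-\eps)\zeta_0(\lambda))<0$ and $t\mapsto t^{-2}\Psi_\mu(t\zeta_0(\lambda))$ is non-increasing.
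\end{itemize}
Let $\chi\in C(\R,[0,1])$ equal $1$ on $[-L,L]$ and $0$ for $|\lambda|\geq L+1$. Then
\[
 \gamma(t,\lambda)\coloneqq\big(\lambda,\ \chi(\lambda)\sigma(t,\lambda)+(1-\chi(\lambda))t\zeta_0(\lambda)\big)
\]
belongs to $\oGamma$, and its second component is on the ray for $|\lambda|\geq L$. Hence $I\circ\gamma\leq0$ and $\ob=0$.
\end{proof}

\subsection{The four cases}

\begin{proof}[Proof of Theorem \ref{thm_ex}]
Fix an even $\phi\in C_0^\infty(\{1<|s|<2\})$ with $\phi\geq0$ and $\phi\neq0$, and set
\[
 G(s)\coloneqq G_0(s)+\eps_1\phi(2s)-\eps_2\phi(s),\qquad\eps_1,\eps_2\geq0.
\]
Then (g0') and (g1$\alpha$) hold with $\alpha=0$. For small $\eps_1,\eps_2$ we also have $W\geq0$ and $(G/s^2)'\geq0$ on $(0,\infty)$, because for $G_0$ both inequalities are strict on $[\frac12,2]$.
\begin{itemize}
\item If $\eps_1=0$, then $\ub=d=0$ by \eqref{eq_lower} and Theorem~\ref{thm_min}.
\item If $\eps_1>0$, choose $\mu$ with $\norm{\omega_\mu}_\infty=1$. Then $\ub=d\leq\calI(\omega_\mu)=-\eps_1\intRN\phi(2\omega_\mu)\,dx<0$.
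\item If $\eps_2=0$, then $\ob=0$ by Proposition~\ref{prop_sign} (ii).
\item If $\eps_2>0$ is fixed and $\eps_1\geq0$ is small, then $\ob>0$ by Proposition~\ref{prop_sign} (i) and Lemma~\ref{lem_link}.
\end{itemize}
So all four cases occur. Now let $g$ be any function in the class with $\ub<0<\ob$. Theorem~\ref{thm_min} gives a positive solution of energy $\ub$. We show in Subsection~\ref{subsec_zero} that (g3) implies (g2), so Proposition~\ref{prop_crit} below gives another one of energy $\ob$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability properties and the level $\ob$}\label{sec_stab}

\subsection{The zero mass problem}\label{subsec_zero}

We have $W(s)/|s|^{p+1}\to\frac2{N+2}$ both at $0$ and at infinity. So there are $\delta,\kappa,C_0>0$ such that $g(s)\geq\frac12s^p$ on $[0,\delta]$ and $W(s)\geq2\kappa|s|^{p+1}-C_0\mathbf 1_{\{|s|>\delta\}}$ on $\R$. Thus
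\begin{equation}\label{eq_W}
 2\kappa\norm u_{p+1}^{p+1}\leq\intRN W(u)\,dx+C_0\big|\{|u|>\delta\}\big|\qquad\text{for }u\in F.
\end{equation}
Being radial, functions in $F$ are continuous away from the origin and vanish at infinity. By \eqref{eq_NP}, a solution $u\in F$ of $-\Delta u=g(u)$ has $\intRN W(u)\,dx=0$. Since $W>0$ on $(0,\delta]$, it follows that (g3) implies (g2).

The next lemma gives both the stability of (g2) and the compactness at the level $\ob$.

\begin{Lemma}\label{lem_zero}
Assume {\rm(g2)}. Let $(u_j)\subset F$, and let $R_j\geq0$ be the least radius such that $|u_j|\leq\delta$ for $|x|>R_j$. Suppose that there are $\eps_j\to0$ and $\nu,C>0$ with
\begin{enumerate}[label={\rm(\alph*)}]
\item $\big|\intRN\nabla u_j\cdot\nabla\varphi-g(u_j)\varphi\,dx\big|\leq\eps_j(\norm\varphi_E+\norm{u_j\varphi}_1)$ for all radial $\varphi\in C_0^\infty(\R^N)$;
\item $|u_j|\geq\nu$ on $\{R_j<|x|<(1+\nu)R_j\}$ whenever $R_j\geq1$;
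\item $\intRN W(u_j)\,dx\leq\eps_j(1+\norm{u_j}_{p+1}^{p+1})$ and $\norm{\nabla u_j}_2^2\leq C(1+\norm{u_j}_{p+1}^{p+1})$;
\item $\norm{\min\{u_j,0\}}_2\to0$.
\end{enumerate}
Then $\norm{u_j}_{p+1}\to0$.
\end{Lemma}

\begin{proof}
Fix a nonzero radial $\varphi\geq0$ in $C_0^\infty(\{1<|x|<1+\nu\})$. If $R_j\geq1$, test (a) with $\varphi(\cdot/R_j)$ and integrate the gradient term by parts. On the annulus in (b), $u_j$ has one sign and $\nu\leq|u_j|\leq\delta$. We obtain
\[
 \tfrac12\nu^p\norm\varphi_1R_j^N\leq CR_j^{N-2}+C\eps_jR_j^N,
\]
so $(R_j)$ is bounded. By \eqref{eq_W} and (c), $\norm{u_j}_{p+1}$ and $\norm{\nabla u_j}_2$ are bounded.

Every subsequence therefore has a further subsequence which converges, weakly in $F$ and strongly in $L^{p+1}_{\rm loc}$, to some $u\in F$. By (a) and (d), $u$ is a non-negative solution of $-\Delta u=g(u)$, so $u=0$. The sets $\{|u_j|>\delta\}$ lie in a fixed ball, so their measure tends to $0$. Now use \eqref{eq_W} and (c) again.
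\end{proof}

\begin{Proposition}\label{prop_open}
If $g$ satisfies {\rm(g2)}, then so does $g+\Xi'$ for all $\Xi\in X$ of small norm.
\end{Proposition}

\begin{proof}
Otherwise there are $\Xi_j\to0$ in $X$ and positive solutions $u_j\in F$ of $-\Delta u_j=g(u_j)+\Xi_j'(u_j)$. Define $R_j$ as in Lemma~\ref{lem_zero}. By \eqref{eq_Xi}, for large $j$ the function $u_j$ is superharmonic in $\{|x|>R_j\}$. If $N=2$, it is there a positive concave function of $\log|x|$ which tends to $0$, and this is impossible.

Let $N\geq3$. If $R_j>0$, the maximum principle gives $u_j\geq\delta(R_j/|x|)^{N-2}$ for $|x|>R_j$, so (b) holds. By \eqref{eq_Xi} and the identities \eqref{eq_NP} for $g+\Xi_j'$,
\[
 \Big|\intRN W(u_j)\,dx\Big|\leq C\norm{\Xi_j}_X\norm{u_j}_{p+1}^{p+1},\qquad\norm{\nabla u_j}_2^2\leq C\norm{u_j}_{p+1}^{p+1}.
\]
This gives (c), while (a) follows from \eqref{eq_Xi} and (d) is trivial. Hence $\norm{u_j}_{p+1}\to0$. But \eqref{eq_W}, the last display and the Sobolev inequality give, for large $j$,
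\[
 0<\kappa\norm{u_j}_{p+1}^{p+1}\leq C_0\big|\{u_j>\delta\}\big|\leq C\norm{\nabla u_j}_2^{\frac{2N}{N-2}}\leq C\big(\norm{u_j}_{p+1}^{p+1}\big)^{\frac N{N-2}},
\]
which is a contradiction.
\end{proof}

\subsection{Criticality of $\ob$ and proof of Theorem \ref{thm_pert}}

We use the standard quantitative deformation lemma \cite[Lemma 2.3]{Wi96}. Let $Y$ be a Banach space, $J\in C^1(Y,\R)$, $S\subset Y$, $c\in\R$ and $\eps,r>0$. Suppose that $\norm{J'}\geq8\eps/r$ on
\[
 D\coloneqq\{y\in Y\mid|J(y)-c|\leq2\eps,\ \dist(y,S)\leq2r\}.
\]
Then there is $\eta\in C(Y,Y)$, equal to the identity outside $D$, with $J\circ\eta\leq c-\eps$ on $S\cap\{J\leq c+\eps\}$.

\begin{Proposition}\label{prop_crit}
If {\rm(g2)} holds and $c\coloneqq\ob>0$, then \eqref{eq_main} has a positive solution $(\mu,u)\in(0,\infty)\times E$ with $\calI(u)=c$.
\end{Proposition}

\begin{proof}
\textbf{Step 1:} \textsl{There are $(\lambda_j,u_j)\in\R\times E$ such that, with $\mu_j=e^{\lambda_j}$,}
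\begin{equation}\label{eq_PS}
\begin{gathered}
 I(\lambda_j,u_j)\to c,\qquad I'(\lambda_j,u_j)\to0,\qquad\norm{\min\{u_j,0\}}_2\to0,\\
 \partial_uI(\lambda_j,u_j)u_j\to0,\qquad N\Psi_{\mu_j}(u_j)-\norm{\nabla u_j}_2^2\to0.
\end{gathered}
\end{equation}
On $Y\coloneqq\R^3\times E$ define the continuous map $\pi(\tau,\theta,\lambda,u)\coloneqq(\lambda,e^\tau u(e^{-\theta}\cdot))$ and the $C^1$ functional
\[
 J\coloneqq I\circ\pi=\frac{e^{2\tau+(N-2)\theta}}2\norm{\nabla u}_2^2-e^{N\theta}\intRN G(e^\tau u)\,dx+e^\lambda\big(e^{2\tau+N\theta}M(u)-m_1\big).
\]
Let $j$ be so large that $\eps\coloneqq j^{-2}<c/4$, and let $r\coloneqq1/j$. Take $\gamma=(\gamma_1,\gamma_2)\in\oGamma$ with $\sup I\circ\gamma\leq c+\eps$. Since $G$ is even and $\zeta_0\geq0$, we may replace $\gamma_2$ by $|\gamma_2|$. Let $S\subset Y$ be the image of $(0,0,\gamma)$.

By \eqref{eq_z1}, \eqref{eq_z2} and continuity, $I\circ\gamma_0<c/2$ on $\calC(L)$ for some $L\geq L_\gamma$. If $\norm{J'}\geq8/j$ on $D$, then $\pi\circ\eta\circ(0,0,\gamma)$ equals $\gamma_0$ on $\calC(L)$. It is thus an element of $\oGamma$ on which $I\leq c-\eps$, which is impossible. So there is $y_j=(\tau_j,\theta_j,\lambda_j,v_j)\in D$ with $\norm{J'(y_j)}<8/j$.

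As $\dist(y_j,S)\leq2/j$, we have $\tau_j,\theta_j\to0$ and $\norm{\min\{v_j,0\}}_2\to0$. Put $(\lambda_j,u_j)\coloneqq\pi(y_j)$. The linear maps $v\mapsto e^{\tau_j}v(e^{-\theta_j}\cdot)$ and their inverses are uniformly bounded on $E$ and $L^2$, and they preserve signs. This gives the first line of \eqref{eq_PS}. The two quantities in the second line are $\partial_\tau J(y_j)$ and $\partial_\theta J(y_j)$.

\smallskip\noindent
\textbf{Step 2:} \textsl{$(\lambda_j)$ is bounded.}

We have $\partial_\lambda I(\lambda_j,u_j)=\mu_j(M(u_j)-m_1)\to0$. So \eqref{eq_PS} gives
\begin{equation}\label{eq_three}
\begin{gathered}
 \calI(u_j)\to c,\qquad\norm{\nabla u_j}_2^2=N(c+\mu_jm_1)+o(1),\\
 \intRN g(u_j)u_j\,dx=Nc+(N+2)\mu_jm_1+o(1).
\end{gathered}
\end{equation}
Hence $\intRN G(u_j)\,dx=\frac{N-2}2c+\frac N2\mu_jm_1+o(1)$. Since $g(s)s-(p+1)G(s)=h(s)s-(p+1)H(s)$, we obtain
\begin{equation}\label{eq_two}
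 \intRN h(u_j)u_j-(p+1)H(u_j)\,dx\to\frac{4c}N,\qquad\intRN W(u_j)\,dx=2\mu_jm_1+o(1).
\end{equation}

Suppose $\mu_j\to\infty$ along a subsequence. Then $M(u_j)\to m_1$ and $\norm{\nabla u_j}_2\to\infty$. By Lemma~\ref{lem_trunc} with $\beta=0$, the first integral in \eqref{eq_two} tends to $0$, contrary to $c>0$.

Suppose $\mu_j\to0$ along a subsequence. Then $\norm{\nabla u_j}_2$ is bounded, and (a), (c), (d) of Lemma~\ref{lem_zero} follow from \eqref{eq_PS} and \eqref{eq_two}. For $1\leq R_j<r<(1+\nu)R_j$, the Cauchy--Schwarz inequality gives
\[
 |u_j(r)-u_j(R_j)|^2\leq C\norm{\nabla u_j}_2^2\int_{R_j}^rt^{1-N}\,dt\leq C\nu.
\]
Since $|u_j(R_j)|=\delta$, (b) holds for small $\nu$. So $\norm{u_j}_{p+1}\to0$, contrary to $\intRN g(u_j)u_j\,dx\to Nc$.

\smallskip\noindent
\textbf{Step 3:} \textsl{Conclusion.}

Along a subsequence, $\mu_j\to\mu\in(0,\infty)$. Then $M(u_j)\to m_1$, and by \eqref{eq_three} we may assume $u_j\rightharpoonup u$ in $E$. By the compact embedding, $g(u_j)\to g(u)$ in $E^*$. Hence $(-\Delta+\mu)u_j=g(u_j)+o(1)$ converges in $E^*$, and $u_j\to u$ in $E$. Thus $(\mu,u)$ solves \eqref{eq_main} and $\calI(u)=c$. Finally $u\geq0$ by \eqref{eq_PS}, so $u>0$.
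\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pert}]
Part (i) is Proposition~\ref{prop_open}. If $\tilde b_{G_1}>0$, we require in addition $\rho_1\leq\tilde b_{G_1}/m_1$. Lemma~\ref{lem_link} then gives $\ob_{G_1+\Xi}\geq\tilde b_{G_1}-m_1\norm\Xi_X>0$, and Proposition~\ref{prop_crit} applies to $g_1+\Xi'$.
\end{proof}

\end{document}
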